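\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\C}{\mathcal{C}}

\title{Quotients of skew polynomial rings: a short proof of two constructions of MRD codes and division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

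\begin{document}
\maketitle

\begin{abstract}
Lobillo, Santonastaso and Sheekey constructed two families of maximum rank distance (MRD) codes and division algebras in the simple quotients of a skew polynomial ring over an arbitrary cyclic extension. We give a short, self-contained proof of their theorem in its full generality. A matrix ring is the direct sum of its columns, so the characteristic polynomial of the central variable on one column can be found by extracting a root. This yields a divisibility of ordinary polynomials, whose degrees give the rank bound and whose constant terms give the norm condition. No bounds, greatest common right divisors, Galois descent or reduced norms are needed.
\end{abstract}

\section{Introduction}

This paper concerns \emph{maximum rank distance (MRD) codes}: linear spaces of square matrices over a division ring which are as large as possible given the least rank of a nonzero element. When all the nonzero matrices are invertible, such a space defines a \emph{(not necessarily associative) division algebra}.

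Many of these objects come from skew polynomials. Sheekey \cite{Sh20} brought Petit's algebras \cite{Petit}, the codes of Delsarte and Gabidulin \cite{Del,Gab} and the twisted Gabidulin codes \cite{Sh16} into a single family, which Thompson and Pumpl\"un \cite{TP} studied over infinite fields. Lobillo, Santonastaso and Sheekey \cite{LSS} extended this family to codes with noncommutative entries. They also introduced a second family, containing the Trombetti--Zhou codes \cite{TZ}.

The setting is as follows. Let $\LL/\K$ be a cyclic extension of degree $n$ with Galois group $\langle\sigma\rangle$, and put $R=\LL[x;\sigma]$. For a monic irreducible $F(y)\in\K[y]$ of degree $s$, with $F\neq y$, one has
\[
R_F:=R/RF(x^n)\cong M_m(\D),\qquad n=m\ell,
\]
where $\D$ is a division algebra of degree $\ell$ over its centre. Both families consist of polynomials of degree at most $sk\ell$ whose two extreme coefficients are restricted. The main theorem of \cite{LSS}, by which we mean Theorems 5.1 and 5.9 there, says that they are MRD for every value of $\ell$. Its substance is \cite[Theorem 3.15]{LSS}: a nonzero polynomial of degree at most $sk\ell$ has rank at least $m-k$, and equality forces a relation between the norms of its extreme coefficients. This relation goes back to Gow and Quinlan \cite{GQ} for $F=y-1$, and to \cite{Sh20,TP} for $\ell=1$.

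The proof in \cite{LSS} expresses the rank through a greatest common right divisor, splits this divisor into irreducibles, and treats each factor through its bound and the Galois action on the factors of $F$ over $\LL$. Another route uses the reduced norm of a skew polynomial \cite{PT}. We replace both by one observation. The characteristic polynomial of $x^n$ on $R_F$ is visibly $F^n$, and $R_F$ is the sum of $m$ isomorphic columns. Hence on each column it is $F^\ell$.

The paper contains the following.
\begin{itemize}
\item We show that $F^{\ell(m-\rk(a))}$ divides the characteristic polynomial of $x^n$ on $R/Ra$, and read off the rank bound and the norm relation together (cf.\ Section~\ref{sec:rank}).
\item We deduce the main theorem, for both families and with no additional hypothesis (cf.\ Section~\ref{sec:codes}).
\item As complements, we recover the division algebras of \cite{LSS}, their right nucleus when $\ell>1$, and the example with $1<\ell<n$ (cf.\ Sections~\ref{sec:algebras} and~\ref{sec:example}).
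\end{itemize}

Apart from linear algebra and basic field theory, the main proof uses only the Artin--Wedderburn theorem, which is already needed to state the result. Section~\ref{sec:comparison} compares it with earlier arguments and says which ingredients are borrowed. The computation of the other invariants in \cite{LSS}, and the inequivalence results based on it, are separate matters which we do not revisit.

\section{Skew polynomial rings}\label{sec:skew}

Everything in this section is classical, see e.g.\ \cite[Chapter 1]{Jac}. We include the proofs to keep the paper self-contained.

\subsection{Basic properties}

The \textbf{skew polynomial ring} $R=\LL[x;\sigma]$ consists of the polynomials $a=\sum_i a_ix^i$ with $a_i\in\LL$, multiplied according to $x\lambda=\lambda^\sigma x$ for $\lambda\in\LL$. The subring $\K[x^n]$ is central. By division with remainder, every left ideal is principal, and if $\deg(a)=d$ then $1,x,\ldots,x^{d-1}$ is an $\LL$-basis of $R/Ra$. All modules are left modules, and we write $\N=\N_{\LL/\K}$.

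\subsection{Quotients of skew polynomial rings}

Fix a monic irreducible $F\in\K[y]$ of degree $s$ with $F_0:=F(0)\neq0$. We represent the elements of $R_F$ by polynomials of degree less than $ns$. Since $F_0\neq 0$, the element $x$ is a unit of $R_F$.

\begin{lemma}\label{lem:simple}
The ring $R_F$ is simple, and its centre is the field $E_F\cong\K[y]/(F)$ formed by the classes of $\K[x^n]$.
\end{lemma}

\begin{proof}
An element $g=\sum g_ix^i$ commutes with $\LL$ exactly when $g_i=0$ for $n\nmid i$, and with $x$ exactly when every $g_i\in\K$. This gives the centre. In a nonzero two-sided ideal, choose $g\neq0$ with as few terms as possible. After multiplying by units we may assume $g_0=1$. The elements $\lambda g-g\lambda$, for $\lambda\in\LL$, and $xgx^{-1}-g$ lie in the ideal and have fewer terms, so they vanish. Thus $g$ lies in the field $E_F$ and is a unit.
\end{proof}

By the Artin--Wedderburn theorem, $R_F\cong M_m(\D)$ for a division algebra $\D$ with centre $E_F$. Counting dimensions over $E_F$ gives $n^2=m^2[\D:E_F]$, so $\ell:=n/m$ is an integer and $[\D:E_F]=\ell^2$. For $a\in R$, let $\rk(a)$ be the rank of its image in $M_m(\D)$.

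Let $U=\D^m$ be the module of column vectors, the unique simple $R_F$-module. As $R$-modules,
\begin{equation}\label{eq:columns}
R_F\cong U^m\qquad\text{and}\qquad R_F/R_Fa\cong U^{m-\rk(a)}.
\end{equation}
The first isomorphism splits a matrix into its columns. For the second, row and column operations write the matrix of $a$ as $PeQ$, with $P,Q$ invertible and $e=\diag(I_r,0)$, where $r=\rk(a)$. Right multiplication by $Q$ is a module automorphism carrying $R_Fe$ onto $R_Fa$, and $R_Fe$ consists of the matrices whose last $m-r$ columns vanish.

\begin{remark}\label{rem:notation}
These are the same $m$, $\ell$ and $\D$ as in \cite{LSS}. Indeed, a factorisation of $F(x^n)$ into irreducibles gives a composition series of $R_F$, so it has $m$ factors. Each factor $f$ satisfies $R/Rf\cong U$. Hence $\deg(f)=ns/m=s\ell$, and $\D$ is isomorphic to the \textbf{eigenring} $\mathcal{E}(f)=\End_R(R/Rf)^{\mathrm{op}}$.
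\end{remark}

\section{The rank and the extreme coefficients}\label{sec:rank}

This section contains the heart of the proof. Let $V$ be an $R$-module of finite dimension over $\LL$. As $x^n$ is central, it acts $\LL$-linearly on $V$. We denote its monic characteristic polynomial by $\chi_V\in\LL[y]$. For a submodule $W$, block triangular form gives $\chi_V=\chi_W\,\chi_{V/W}$.

\begin{lemma}\label{lem:root}
We have $\chi_U=F^\ell$.
\end{lemma}

\begin{proof}
The space $R_F$ is the direct sum, over $0\le i<n$, of the $\LL$-spans of $x^i,x^{i+n},\ldots,x^{i+(s-1)n}$. On each of them $x^n$ acts by the companion matrix of $F$. So, by \eqref{eq:columns},
\[
\chi_U^{\,m}=\chi_{R_F}=F^n=(F^\ell)^m.
\]
By unique factorisation in $\LL[y]$, monic polynomials with equal $m$-th powers are equal.
\end{proof}

The next computation is the one used in \cite{Sh20,LSS} for irreducible polynomials. It holds for every nonzero polynomial.

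\begin{lemma}\label{lem:constant}
If $0\neq a\in R$ has degree $d$, then $\chi_{R/Ra}$ has degree $d$ and constant term $(-1)^{d(n-1)}\N(a_0/a_d)$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Otherwise, in the basis $1,x,\ldots,x^{d-1}$, the element $x$ acts on coordinate columns by $v\mapsto Cv^\sigma$, where $C$ is the companion matrix of $a_d^{-1}a$. Hence $x^n$ has matrix $CC^\sigma\cdots C^{\sigma^{n-1}}$, and $\chi_{R/Ra}(0)=(-1)^d\,\N(\det C)$. Finally, $\det C=(-1)^da_0/a_d$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 3.15]{LSS}}]\label{th:rank}
For every nonzero $a\in R$,
\begin{equation}\label{eq:divides}
F^{\ell(m-\rk(a))}\quad\text{divides}\quad\chi_{R/Ra}.
\end{equation}
In particular, if $\deg(a)\le d:=sk\ell$ for an integer $k\geq 0$, then $\rk(a)\ge m-k$. If moreover $\rk(a)=m-k$, then $a_d\neq0$ and
\begin{equation}\label{eq:norm}
\N(a_0/a_d)=(-1)^{d(n-1)}F_0^{k\ell}.
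\end{equation}
\end{theorem}

\begin{proof}
The module $R_F/R_Fa\cong U^{m-\rk(a)}$ is a quotient of $R/Ra$, so \eqref{eq:divides} follows from Lemma~\ref{lem:root}. Taking degrees, $s\ell(m-\rk(a))\le\deg(a)\le sk\ell$. If $\rk(a)=m-k$, the two monic polynomials in \eqref{eq:divides} both have degree $d$, so they coincide. Comparing their constant terms by Lemma~\ref{lem:constant} gives \eqref{eq:norm}.
\end{proof}

\begin{remark}
Distinct monic irreducibles of $\K[y]$ remain coprime in $\LL[y]$. So if \eqref{eq:divides} is written down for several polynomials $F$, the product of the left-hand sides still divides $\chi_{R/Ra}$. Degrees and constant terms then give the sum-rank analogue of Theorem~\ref{th:rank}, which is the setting of \cite{NS}.
\end{remark}

\section{MRD codes and division algebras}

\subsection{The two families of MRD codes}\label{sec:codes}

Let $\K'$ be a subfield of $\K$ with $[\K:\K']<\infty$, and let $\C\neq0$ be a $\K'$-subspace of $M_m(\D)$. Its \textbf{minimum distance} $\delta$ is the least rank of a nonzero element. Deleting $\delta-1$ rows is injective on $\C$, which gives the Singleton bound
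\begin{equation}\label{eq:singleton}
\dim_{\K'}(\C)\le m(m-\delta+1)[\D:\K'].
\end{equation}
The code $\C$ is \textbf{MRD} if equality holds. We can now prove the main theorem.

\begin{theorem}[{\cite[Theorems 5.1 and 5.9]{LSS}}]\label{th:main}
Let $1\le k<m$ and $d=sk\ell$.
\begin{enumerate}[(i)]
\item Let $\rho\in\Aut(\LL)$ and $\K'=\LL^\rho\cap\K$, with $[\K:\K']<\infty$. If $\eta\in\LL$ satisfies
\[
\N_{\LL/\K'}(\eta)\,\N_{\K/\K'}\big((-1)^{d(n-1)}F_0^{k\ell}\big)\neq1,
\]
then
\[
S_{n,s\ell,k}(\eta,\rho,F)=\Big\{a_0+\sum_{i=1}^{d-1}a_ix^i+\eta a_0^\rho x^d\colon a_i\in\LL\Big\}
\]
is a $\K'$-linear MRD code in $R_F\cong M_m(\D)$ with minimum distance $m-k+1$.
\item Let $n$ be even, and let $\LL'$ be the intermediate field with $[\LL:\LL']=2$. If $\gamma\in\LL$ and $(-1)^dF_0^{k\ell}\N(\gamma)$ is not a square in $\K$, then
\[
D_{n,s\ell,k}(\gamma,F)=\Big\{a_0'+\sum_{i=1}^{d-1}a_ix^i+\gamma a_0''x^d\colon a_i\in\LL,\ a_0',a_0''\in\LL'\Big\}
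\]
is a $\K$-linear MRD code in $R_F\cong M_m(\D)$ with minimum distance $m-k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\K'=\K$ in case (ii). Since $d<ns$, each set is a $\K'$-subspace of $R_F$ of dimension $d[\LL:\K']=mk[\D:\K']$. By \eqref{eq:singleton}, it suffices to show that no nonzero codeword $a$ has rank at most $m-k$. Suppose that one does, and put $\varepsilon=(-1)^{d(n-1)}F_0^{k\ell}$. Theorem~\ref{th:rank} gives $a_d\ne0$ and $\N(a_0)=\varepsilon\,\N(a_d)$.

In case (i) we have $a_d=\eta a_0^\rho$, so $a_0\neq0$. As $\rho$ is a $\K'$-automorphism, $\N_{\LL/\K'}(a_0^\rho)=\N_{\LL/\K'}(a_0)$. Applying $\N_{\K/\K'}$ and cancelling, we get $1=\N_{\K/\K'}(\varepsilon)\,\N_{\LL/\K'}(\eta)$, a contradiction.

In case (ii) we have $\varepsilon=(-1)^dF_0^{k\ell}$, because $n$ is even. Then $\varepsilon\,\N(\gamma)=\N(a_0'/a_0'')=\N_{\LL'/\K}(a_0'/a_0'')^2$ is a square, again a contradiction.
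\end{proof}

\subsection{The division algebras}\label{sec:algebras}

Now let $m>1$, $k=1$ and $d=s\ell$. Let $f$ be a monic irreducible factor of $F(x^n)$. Since $R/Rf\cong U$, Lemmas~\ref{lem:root} and~\ref{lem:constant} give
\begin{equation}\label{eq:f0}
\N(f_0)=(-1)^{d(n-1)}F_0^\ell.
\end{equation}
Let $\C$ be either of the codes of Theorem~\ref{th:main}, with $\K'=\K$ for the second. We pass from $\C$ to an algebra in the usual way, by evaluating at $e=1+Rf$.

\begin{corollary}[cf.\ {\cite[Theorems 5.4 and 5.11]{LSS}}]\label{cor:algebra}
Each $u\in R/Rf$ equals $ce$ for a unique $c\in\C$. The product $(ce)\star v=cv$ makes $R/Rf$ a division algebra over $\K'$ of dimension $m\ell^2s[\K:\K']$. If $1\in\C$, as happens for the second family, then $e$ is its identity.
\end{corollary}

\begin{proof}
The nonzero elements of $\C$ are units of $R_F$. So $c\mapsto ce$ is injective, and $\star$ has no zero divisors once it is defined. Both $\C$ and $R/Rf$ have dimension $d[\LL:\K']=m\ell^2s[\K:\K']$, so the map is bijective. Finally $u\star e=u$ always, and $e\star v=v$ if $1\in\C$.
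\end{proof}

The class $ce$ is represented by the remainder $c-c_df$. Taking $\C=S_{n,s\ell,1}(\eta,\rho,F)$ and $\C=D_{n,s\ell,1}(-\gamma/f_0,F)$ therefore gives exactly the two products of \cite{LSS}. By \eqref{eq:f0}, the hypotheses of Theorem~\ref{th:main} become those used there: $\N_{\LL/\K'}(\eta f_0)\ne1$ for the first, and $\N(\gamma)$ not a square in $\K$ for the second.

Recall that two products on a space are \textbf{isotopic} if they differ by additive bijections applied to the two arguments and to the value. The \textbf{right nucleus} is the set of $w$ with $(u\star v)\star w=u\star(v\star w)$ for all $u,v$.

\begin{proposition}[cf.\ {\cite[Theorems 5.8 and 5.13]{LSS}}]
If $\ell>1$, then $(R/Rf,\star)$ is isotopic to a unital division algebra whose right nucleus is isomorphic to $\D$.
\end{proposition}

\begin{proof}
Here $d\ge2$ and $n\ge4$, so $\C'=\C x^{-1}$ contains $\LL$. The proof of Corollary~\ref{cor:algebra} applies to $\C'$ and gives an isotopic product $\star'$ with identity $e$. An element $w$ is in its right nucleus exactly when $v\mapsto v\star' w$ commutes with $\C'$. Conversely, any additive map $T$ commuting with $\C'$ has this form, since $T(v)=T(v\star' e)=v\star' T(e)$. So the right nucleus is opposite to the ring of such maps $T$.

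Every such $T$ commutes with $\LL$, and we claim that it commutes with $x$. If $d\ge3$, then $x\in\C'$. If $d=2$, then $\C'$ contains an element $c=x^{-1}+\mu x$ with $\mu\in\LL$. Thus $T$ commutes with $c\lambda-\lambda^\sigma c=(\lambda^{\sigma^{-1}}-\lambda^\sigma)x^{-1}$, which is nonzero for some $\lambda\in\LL$ because $n>2$. This proves the claim. Hence the maps $T$ form $\End_R(R/Rf)$, and Remark~\ref{rem:notation} concludes the proof.
\end{proof}

\subsection{An explicit example with $1<\ell<n$}\label{sec:example}

Formula \eqref{eq:f0} also shortens the verification of the example in \cite[Section 3.1]{LSS}.

\begin{example}
Let $r\ge3$ be odd and $\LL=\F_{2^r}(t)$. Let $\sigma$ square the constants and send $t$ to $1/t$, so that $n=2r$, and let $\K$ be its fixed field. Put $c=(t^2+1)/(t^2+t+1)\in\K$ and $F=y+c^r$. Since $x^2+c$ divides $F(x^n)$, Remark~\ref{rem:notation} gives $\ell\le2$.

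As $r$ is odd, $t^2+t+1$ is irreducible over $\F_{2^r}$. The associated valuation $\nu$ is $\sigma$-invariant, because $(t^2+t+1)^\sigma=t^{-2}(t^2+t+1)$. Applying $\nu$ to \eqref{eq:f0} gives $2r\,\nu(f_0)=-r\ell$, so $\ell$ is even. Hence $\ell=2$ and $m=r$.
\end{example}

\subsection{Comparison}\label{sec:comparison}

The statements proved above are due to \cite{LSS}. The companion matrix computation in Lemma~\ref{lem:constant} comes from \cite{Sh20}, and the last two paragraphs of the proof of Theorem~\ref{th:main} are the norm arguments of \cite{Sh16,TZ,LSS}. The simplification lies in the proof of Theorem~\ref{th:rank}. In \cite{LSS} that result depends on the following steps:
\begin{enumerate}
\item the description of the bound of a skew polynomial as a minimal polynomial (Theorem 3.7);
\item the descent of a characteristic polynomial from $\LL[y]$ to $\K[y]$ (Lemma 3.8);
\item an analysis of the Galois orbit of the factors of $F$ over $\LL$ (Theorem 3.10);
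\item the passage from irreducible to arbitrary divisors of $F(x^n)$ (Proposition 2.7 and Theorem 3.12);
\item the formula for the rank in terms of a greatest common right divisor (Theorem 3.13).
\end{enumerate}
Here \eqref{eq:columns} and Lemma~\ref{lem:root} take the place of all five. The recent papers \cite{Pum26,LMSV} quote the norm relation from \cite{LSS} and \cite{Sh20}, respectively.

The closest alternative is the reduced norm of a skew polynomial \cite{Jac,PT}. Up to a scalar it equals $\chi_{R/Ra}$, see \cite{CLB} and \cite[Section 4.1]{CL}. The principle that its order of vanishing controls kernels appears in the work of Berardini and Caruso \cite{BC}, so \eqref{eq:divides} is a statement of a known type. To obtain Theorem~\ref{th:rank} along that route, one constructs the norm as a determinant over $\LL[y]$ and shows that it takes values in $\K[y]$. One then finds its degree and both of its extreme coefficients, and relates it to the rank over $\D$. Our proof needs one determinant over $\LL$, and never has to show that $\chi_{R/Ra}$ lies in $\K[y]$. Over finite fields, Micheli and Papikian \cite{MP} give a further treatment of Sheekey's codes, through Drinfeld modules.

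Extracting a monic root is a familiar device: it is how the reduced characteristic polynomial in a central simple algebra is recovered from the regular representation. We have not seen it applied to these codes. It is essential to take the root of the whole polynomial, since the constant terms alone would determine \eqref{eq:f0} only up to an $m$-th root of unity.

\begin{thebibliography}{99}

\bibitem{BC} E.~Berardini and X.~Caruso. Reed--Muller codes in the sum-rank metric. arXiv:2405.09944, 2024.

\bibitem{CLB} X.~Caruso and J.~Le Borgne. A new faster algorithm for factoring skew polynomials over finite fields. \emph{J. Symbolic Comput.}, 79:411--443, 2017.

\bibitem{CL} X.~Caruso and A.~Leudi\`ere. Algorithms for computing norms and characteristic polynomials on general Drinfeld modules. arXiv:2307.02879, 2023.

\bibitem{Del} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

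\bibitem{Gab} E.~M. Gabidulin. Theory of codes with maximum rank distance. \emph{Problemy Peredachi Informatsii}, 21:3--16, 1985.

\bibitem{GQ} R.~Gow and R.~Quinlan. Galois theory and linear algebra. \emph{Linear Algebra Appl.}, 430:1778--1789, 2009.

\bibitem{Jac} N.~Jacobson. \emph{Finite-Dimensional Division Algebras over Fields}. Springer, 1996.

\bibitem{LSS} F.~J. Lobillo, P.~Santonastaso and J.~Sheekey. Quotients of skew polynomial rings: new constructions of division algebras and MRD codes. \emph{J. Algebra}, doi:10.1016/j.jalgebra.2025.11.024. Numbering as in arXiv:2502.13531.

\bibitem{LMSV} G.~Longobardi, G.~Marino, P.~Santonastaso and A.~Vincotte. Hughes--Kleinfeld-type MRD codes in any characteristic. arXiv:2612.15826, 2026.

\bibitem{MP} G.~Micheli and M.~Papikian. Semifields and rank-metric codes from Drinfeld modules. arXiv:2601.03653, 2026.

\bibitem{NS} A.~Neri and P.~Santonastaso. Skew polynomial representations of matrix algebras and applications to coding theory. arXiv:2512.08602, 2025.

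\bibitem{Petit} J.-C. Petit. Sur certains quasi-corps g\'en\'eralisant un type d'anneau-quotient. \emph{S\'eminaire Dubreil. Alg\`ebre et th\'eorie des nombres}, 20, 1966--67.

\bibitem{Pum26} S.~Pumpl\"un. A skew polynomial framework for constructing division algebras and linear maximum rank distance codes. arXiv:2606.18371, 2026.

\bibitem{PT} S.~Pumpl\"un and D.~Thompson. The norm of a skew polynomial. \emph{Algebr. Represent. Theory}, 25:869--887, 2022.

\bibitem{Sh16} J.~Sheekey. A new family of linear maximum rank distance codes. \emph{Adv. Math. Commun.}, 10:475--488, 2016.

\bibitem{Sh20} J.~Sheekey. New semifields and new MRD codes from skew polynomial rings. \emph{J. Lond. Math. Soc.}, 101:432--456, 2020.

\bibitem{TP} D.~Thompson and S.~Pumpl\"un. Division algebras and MRD codes from skew polynomials. \emph{Glasg. Math. J.}, 65:480--500, 2023.

\bibitem{TZ} R.~Trombetti and Y.~Zhou. A new family of MRD codes in $\F_q^{2n\times2n}$ with right and middle nuclei $\F_{q^n}$. \emph{IEEE Trans. Inform. Theory}, 65:1054--1062, 2019.

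\end{thebibliography}

\end{document}
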